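\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\dist}{\mathrm{d}}

\begin{document}

\title[Curved Brunn-Minkowski for the symmetric group]
{A Short Proof of the Curved Brunn-Minkowski Inequality for the Symmetric Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one-page proof of the curved Brunn-Minkowski inequality of
Neeranartvong, Novak and Sothanaphan for the symmetric group $S(n)$ with
the transposition metric. Writing $a^{-1}b$ as a product $st$ of two
involutions of nearly equal length produces two pairs of midpoints of
$a$ and $b$, namely $(as,at)$ and $(bs,bt)$, and either pair can be
decoded at sight. By a separate short argument, we raise the curvature
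constant from $4\log 2/(n-1)^2$ to $1/(n-1)$. This order is optimal,
and was conjectured by the same authors.
\end{abstract}

\maketitle

\section{Introduction}

In its dimension-free form, the Brunn-Minkowski inequality says that the
set $M$ of midpoints of two nonempty compact sets
$A,B\subset\mathbb{R}^n$ has volume at least $\sqrt{|A||B|}$. Positive
curvature forces $M$ to be larger when $A$ and $B$ are far apart. On a
complete Riemannian manifold with Ricci curvature at least $K>0$,
\begin{equation}
\label{eqn:BM}
\log|M|\geq\frac12\log|A|+\frac12\log|B|+\frac{K}{8}\dist(A,B)^2,
\end{equation}
where $\dist(A,B)=\min\{\dist(a,b):a\in A,\ b\in B\}$; see the
introduction of \cite{OV}.

Inequality \eqref{eqn:BM} also makes sense in a finite connected graph,
with $|\cdot|$ denoting cardinality. Call a vertex $m$ a
\emph{midpoint} of $a$ and $b$ if
\begin{equation*}
\dist(a,m)+\dist(m,b)=\dist(a,b)
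\quad\text{and}\quad
|\dist(a,m)-\dist(m,b)|\leq 1,
\end{equation*}
and let $M$ consist of all midpoints of all pairs $(a,b)\in A\times B$.
Y.~Ollivier and C.~Villani treated the hypercube
\cite[Theorem 1]{OV}.

\begin{thm}
\label{thm:OV}
Nonempty subsets $A,B$ of $\mathbb{Z}_2^N$ satisfy \eqref{eqn:BM} with
$K=\frac{1}{2N}$.
\end{thm}

W.~Neeranartvong, J.~Novak and N.~Sothanaphan then considered the Cayley
graph of the symmetric group $S(n)$, $n\geq2$, generated by all
transpositions. Their main result is the following
\cite[Theorem 1.2]{NNS}.\footnote{The introduction of \cite{NNS} speaks
of Hausdorff distance, but the proofs there use the minimum distance, as
does \cite{OV}. With Hausdorff distance the statement would fail for
$A=S(4)$ and $B=S(4)\setminus\{e\}$.}

\begin{thm}
\label{thm:Main}
Nonempty subsets $A,B$ of $S(n)$ satisfy \eqref{eqn:BM} with
\begin{equation*}
K=\frac{4\log 2}{(n-1)^2}.
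\end{equation*}
\end{thm}

The purpose of this paper is to give a short proof of Theorem
\ref{thm:Main}. We keep the plan of injecting $A\times B$ into
$M\times M$, which comes from \cite{OV}, and the observation from
\cite{NNS} that for disjoint sets it is enough to inject two copies. What
changes is the injection. In \cite{NNS}, which contains the only earlier
proof we know of, $(a,b)$ is sent to a pair $(x,y)$ for which $x^{-1}y$
merely has the same ordered cycle type and cycle minima as $a^{-1}b$.
Showing this, and inverting the map, takes a normal form for cycle
decompositions, the description of geodesics by noncrossing partitions,
and an involutive decoding function. We arrange that $x^{-1}y$ is
\emph{equal} to $a^{-1}b$, after which none of these is needed. The whole
argument consists of Lemma \ref{lem:Involutions}, Proposition
\ref{prop:Encoding}, and the few lines of Sections \ref{sec:Flat} and
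\ref{sec:Curved}.

Neeranartvong, Novak and Sothanaphan conjectured that $K$ can be taken to
be $c/(n-1)$ for an absolute constant $c>0$, and deduced this from a
conjectural concentration inequality
\cite[Conjectures 4.3 and 4.4, Theorem 4.5]{NNS}. In Section
\ref{sec:Optimal} we prove their first conjecture with $c=1$. Our
argument bypasses the second conjecture and does not settle it.

\begin{thm}
\label{thm:Optimal}
Nonempty subsets $A,B$ of $S(n)$ satisfy \eqref{eqn:BM} with
\begin{equation*}
K=\frac{1}{n-1}.
\end{equation*}
\end{thm}

Other notions of curvature have been studied on the same graph. Its
Bakry-\'Emery curvature is computed in \cite{KKRT}. The entropic Ricci
curvature of the random transposition walk is bounded below by a quantity
of order $n^{-2}$ in \cite{EMT}, and the recent preprint \cite{Entropic}
gives its order as $(n\log n)^{-1}$. We make no use of these results.

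\section{Symmetric Group Basics}

Permutations are composed from right to left, $e$ is the identity, and
fixed points count as cycles. Multiplying a permutation by the
transposition $(i\ j)$ merges the cycles containing $i$ and $j$ if these
are different, and splits their common cycle in two otherwise. It follows
that
\begin{equation*}
\dist(a,b)=\|a^{-1}b\|,
\quad\text{where}\quad
\|p\|=n-\#\{\text{cycles of }p\}.
\end{equation*}
Thus $\|\cdot\|$ is constant on conjugacy classes, left and right
translations are isometries, and all distances are at most $n-1$. By an
\emph{involution} we mean any $s$ with $s^2=e$; its norm $\|s\|$ is the
number of its $2$-cycles.

It is classical that every permutation is a product of two involutions,
because a rotation of a polygon is a product of two reflections. See
\cite{PT}, and \cite{Carter} for length-additive factorizations of this
kind in Weyl groups. We need the two factors to be balanced.

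\begin{lem}
\label{lem:Involutions}
Every $p\in S(n)$ is a product $p=st$ of involutions such that
\begin{equation*}
\|s\|+\|t\|=\|p\|
\quad\text{and}\quad
\bigl|\|s\|-\|t\|\bigr|\leq1.
\end{equation*}
\end{lem}

\begin{proof}
We define $s$ and $t$ on each cycle of $p$ separately. Label the points
of a $k$-cycle by $\mathbb{Z}/k\mathbb{Z}$ so that $p(i)=i+1$, choose
$j\in\{0,1\}$, and put
\begin{equation*}
s(i)=j+1-i,\qquad t(i)=j-i.
\end{equation*}
These are involutions, and $s(t(i))=i+1$. If $k$ is odd, each has one
fixed point, hence $(k-1)/2$ two-cycles. If $k$ is even, one has no fixed
point and the other has two, so they have $k/2$ and $k/2-1$ two-cycles;
the larger number belongs to $s$ when $j=0$ and to $t$ when $j=1$. In
every case the total is $k-1$, and summing over cycles gives
$\|s\|+\|t\|=\|p\|$. Taking $j=0,1,0,1,\dots$ on the successive cycles of
even length gives $\|s\|-\|t\|\in\{0,1\}$.
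\end{proof}

For each $p\in S(n)$, fix one such factorization $p=s_pt_p$.

\section{Midpoint Calculus}

\subsection{Encoding}
Given $a,b\in S(n)$, put $p=a^{-1}b$ and define
\begin{equation*}
\Phi_0(a,b)=(as_p,at_p),\qquad \Phi_1(a,b)=(bs_p,bt_p).
\end{equation*}

\begin{prop}
\label{prop:Encoding}
Both $\Phi_0(a,b)$ and $\Phi_1(a,b)$ are pairs of midpoints of $a$ and
$b$.
\end{prop}

\begin{proof}
Write $s=s_p$ and $t=t_p$, so that $b=ast$. We have
\begin{equation*}
\begin{array}{c|cccc}
m & as & at & bs & bt\\ \hline
a^{-1}m & s & t & sts & s\\
m^{-1}b & t & tst & s & t
\end{array}
\end{equation*}
In each column, one entry is conjugate to $s$ and the other to $t$. So
$\dist(a,m)$ and $\dist(m,b)$ are $\|s\|$ and $\|t\|$ in some order, and
$m$ is a midpoint by Lemma \ref{lem:Involutions}.
\end{proof}

\subsection{Decoding}
Let $(x,y)=(zs_p,zt_p)$, where $z$ is $a$ or $b$. Since $s_p$ is an
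involution,
\begin{equation}
\label{eqn:Decoding}
p=x^{-1}y\quad\text{and}\quad z=xs_p.
\end{equation}
Thus $(x,y)$ determines first $p$ and then $z$.

\section{The Brunn-Minkowski inequality}

Let $A,B\subseteq S(n)$ be nonempty, with midpoint set $M$. By
Proposition \ref{prop:Encoding}, both $\Phi_0$ and $\Phi_1$ map
$A\times B$ into $M\times M$.

\subsection{Without a curvature term}
\label{sec:Flat}

\begin{thm}
\label{thm:Flat}
The maps $\Phi_0$ and $\Phi_1$ are injective. In particular,
$|M|^2\geq|A||B|$.
\end{thm}

\begin{proof}
By \eqref{eqn:Decoding}, $\Phi_0(a,b)$ determines $a^{-1}b$ and $a$,
while $\Phi_1(a,b)$ determines $a^{-1}b$ and $b$.
\end{proof}

\subsection{With a curvature term}
\label{sec:Curved}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
If $A$ meets $B$, then $\dist(A,B)=0$ and Theorem \ref{thm:Flat} applies.
Otherwise $\Phi_0(A\times B)$ and $\Phi_1(A\times B)$ are disjoint,
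because the permutation $z$ recovered in \eqref{eqn:Decoding} lies in $A$
for the first set and in $B$ for the second. Hence $|M|^2\geq2|A||B|$.
As $\dist(A,B)\leq n-1$, we get
\begin{equation*}
\log|M|-\frac12\log|A|-\frac12\log|B|
\geq\frac{\log2}{2}
\geq\frac18\cdot\frac{4\log2}{(n-1)^2}\,\dist(A,B)^2.
\qedhere
\end{equation*}
\end{proof}

\subsection{With an optimal curvature term}
\label{sec:Optimal}

The proof of Theorem \ref{thm:Main} is now complete, and we turn to
Theorem \ref{thm:Optimal}. The argument adapts the fibre count of
\cite[Section 5]{OV}. Its adaptation in \cite{NNS} uses all midpoints of
a pair of permutations, a set on which the required concentration is not
known. We use only midpoints lying in a suitable isometrically embedded
hypercube.

Fix a partition $\lambda$ of $n$ with $n-k$ parts, where
$1\leq k\leq n-1$, and put
\begin{equation*}
\Omega_\lambda=\{(x,y)\in S(n)\times S(n):
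x^{-1}y\text{ has cycle type }\lambda\}.
\end{equation*}
Choose a forest on $\{1,\dots,n\}$ whose component sizes are the parts of
$\lambda$, and regard its edges as transpositions $\tau_1,\dots,\tau_k$.
For $I\subseteq[k]=\{1,\dots,k\}$, let $\bar I=[k]\setminus I$, and let
$\tau_I$ be the product of the $\tau_i$, $i\in I$, in increasing order of
$i$. The first part of the next lemma rests on D\'enes's observation that
the edges of a tree multiply to a full cycle in any order \cite{Denes}.

\begin{lem}
\label{lem:Cube}
For all $I,J\subseteq[k]$:
\begin{enumerate}
\item $(\tau_I,\tau_{\bar I})\in\Omega_\lambda$;
\item $\dist(\tau_I,\tau_J)=|I\triangle J|$.
\end{enumerate}
\end{lem}

\begin{proof}
The permutation $\tau_I^{-1}\tau_{\bar I}$ is the product of
$\tau_1,\dots,\tau_k$ in some order. Multiply the factors one at a time.
By induction, the cycles of each partial product are supported on the
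components of the forest of edges used so far, since the next edge joins
two components and therefore merges two cycles. This proves (1).

Inserting or deleting one transposition in a product moves the product by
distance $1$, since $\dist(uv,u\tau v)=\dist(e,\tau)$. Hence
$\dist(\tau_I,\tau_J)\leq|I\triangle J|$. By (1),
\begin{equation*}
k=\dist(\tau_I,\tau_{\bar I})
\leq\dist(\tau_I,\tau_J)+\dist(\tau_J,\tau_{\bar I})
\leq|I\triangle J|+|J\triangle\bar I|=k,
\end{equation*}
which forces equality in (2).
\end{proof}

Let $\mathcal{X}$ be the family of sets $I\subseteq[k]$ containing
exactly one of $2j-1$ and $2j$ for each $1\leq j\leq\lfloor k/2\rfloor$.
When $k$ is odd, the element $k$ is unconstrained. This family is closed
under complementation, and $|I|$ and $|\bar I|$ differ by at most $1$ for
$I\in\mathcal{X}$.

We use the bounded differences inequality \cite[Lemma 1.2]{McDiarmid}: if
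$F$ is a real function of finitely many independent random variables, and
changing the $j$th variable alone changes $F$ by at most $c_j$, then
\begin{equation*}
\mathbb{P}(F-\mathbb{E}F\geq r)\leq
\exp\Bigl(-2r^2\Big/\sum_j c_j^2\Bigr)
\quad\text{for all }r>0.
\end{equation*}
The following consequence is a variant of \cite[Corollary 6]{OV}, and is
proved with the same test function.

\begin{lem}
\label{lem:Concentration}
Let $r>0$, and suppose that $\mathcal{D}\subseteq\mathcal{X}$ satisfies
$|I\triangle\bar J|\geq r$ for all $I,J\in\mathcal{D}$. Then
$|\mathcal{D}|\leq e^{-r^2/(4k)}|\mathcal{X}|$.
\end{lem}

\begin{proof}
We may assume that $\mathcal{D}$ is nonempty. For uniformly random
$I\in\mathcal{X}$, put
\begin{equation*}
F(I)=\min_{J\in\mathcal{D}}|I\triangle\bar J|
-\min_{J\in\mathcal{D}}|I\triangle J|.
\end{equation*}
Then $F\geq r$ on $\mathcal{D}$, and $\mathbb{E}F=0$ because
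$F(\bar I)=-F(I)$. The set $I$ is made of independent choices: one for
each pair $\{2j-1,2j\}$, with $c_j=4$, and, if $k$ is odd, one for the
element $k$, with $c_j=2$. So $\sum_jc_j^2\leq8k$, and
$\mathbb{P}(F\geq r)\leq e^{-r^2/(4k)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Optimal}]
Put $r=\dist(A,B)$. By Theorem \ref{thm:Flat} we may assume $r>0$. With
$\lambda$ fixed as above and $g,h\in S(n)$, let
\begin{equation*}
\mathcal{D}(g,h)=\{I\in\mathcal{X}:
(g\tau_Ih,\,g\tau_{\bar I}h)\in A\times B\}.
\end{equation*}
Lemma \ref{lem:Cube}(2) has two consequences. First, if
$I,J\in\mathcal{D}(g,h)$, then
\begin{equation*}
|I\triangle\bar J|=\dist(g\tau_Ih,\,g\tau_{\bar J}h)\geq r,
\end{equation*}
so Lemma \ref{lem:Concentration} applies to $\mathcal{D}(g,h)$. Second,
if $I\in\mathcal{D}(g,h)$, then $g\tau_\varnothing h$ and $g\tau_{[k]}h$
belong to $M$. Indeed, the distances from either one to
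$g\tau_Ih\in A$ and $g\tau_{\bar I}h\in B$ are $|I|$ and $|\bar I|$ in
some order, and these last two points are at distance $k$. Therefore
\begin{equation}
\label{eqn:Fibre}
\frac{|\mathcal{D}(g,h)|}{|\mathcal{X}|}\leq e^{-r^2/(4k)}\,
\mathbf{1}\bigl[(g\tau_\varnothing h,\,g\tau_{[k]}h)\in M\times M\bigr].
\end{equation}

Now take $g$ and $h$ independent and uniform in $S(n)$. For any fixed
$(x,y)\in\Omega_\lambda$, the pair $(gxh,gyh)$ is uniform in
$\Omega_\lambda$: its quotient $h^{-1}x^{-1}yh$ is uniform in the
conjugacy class of type $\lambda$, and given $h$, its first coordinate is
uniform in $S(n)$. By Lemma \ref{lem:Cube}(1), this applies to every pair
$(\tau_I,\tau_{\bar I})$, including $(\tau_\varnothing,\tau_{[k]})$.
Taking expectations in \eqref{eqn:Fibre}, multiplying by
$|\Omega_\lambda|$, and using $k\leq n-1$, we obtain
\begin{equation*}
|(A\times B)\cap\Omega_\lambda|\leq
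e^{-r^2/(4(n-1))}\,|(M\times M)\cap\Omega_\lambda|.
\end{equation*}
Since $A$ and $B$ are disjoint, the sets $\Omega_\lambda$ with
$\lambda\neq(1,\dots,1)$ cover $A\times B$. They are pairwise disjoint,
so summing over $\lambda$ gives
\begin{equation*}
|A||B|\leq e^{-r^2/(4(n-1))}|M|^2.
\end{equation*}
This is \eqref{eqn:BM} with $K=1/(n-1)$.
\end{proof}

\begin{remark}
The hypercube example of \cite{OV} shows that the order $1/n$ cannot be
improved. Let $A=\{e\}$ and $B=\{v\}$, where $v$ is a product of
$N=\lfloor n/2\rfloor$ disjoint transpositions. Every step of a geodesic
from $e$ to $v$ merges two cycles, so every midpoint is a product of some
of these $N$ transpositions. Thus $|M|\leq2^N$, and \eqref{eqn:BM} forces
$K\leq8\log2/N$.
\end{remark}

\end{document}
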